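# Heterogeneous Choice Sets without a Minimum Size or Independence

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study discrete choice when choice sets are unobserved and may depend on preferences in any way. Barseghyan, Coughlin, Molinari, and Teitelbaum (2021) obtain the sharp identification region for preferences under a known minimum choice set size. They learn about the distribution of size by assuming it independent of preferences. We remove both assumptions. An explicit finite collection of conditional moment inequalities characterizes the joint sharp region for preferences and the distribution of size, and in logit, probit, and mixed logit models no member of the collection can be dropped. The familiar bounds on probabilities of sets of alternatives suffice in every model if and only if at most one size above one is possible. Their worst-case error in total variation is exactly $1/3$, and that of inequalities with weights on a grid of mesh $1/M$ is exactly $1/(2M+1)$. With $n$ alternatives the full collection has $n^{(5+o(1))n}$ members, yet it can be checked to accuracy $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$.

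# 1 Introduction

An observed choice is the product of two things that the econometrician often cannot see: how the agent ranks the feasible alternatives, and which of them are in her choice set. The larger the choice set, the more the choice says about the ranking. What can be learned about preferences therefore depends on what is known about the size of choice sets, and conversely.

Barseghyan, Coughlin, Molinari, and Teitelbaum (2021) [hereafter, BCMT] make this precise when every choice set has at least $\kappa$ elements. Their Theorem 3.1 characterizes the sharp identification region for preferences by one inequality for each set of fewer than $\kappa$ alternatives. Dependence between preferences and choice sets is unrestricted. Their Corollary 3.1 also bounds the distribution of size, but it assumes that size is independent of preferences given observables.[^1]

Both assumptions can be restrictive. The minimum must hold for every agent, and independence excludes, for instance, that more risk averse households collect more quotes. Removing them changes the nature of the problem. Under BCMT's assumptions, the observed choice is a selection from a random set whose distribution the parameters determine, so the theorem of Artstein (1983) applies. Without them, three distributions must be coupled (of rankings, choices, and sizes), and no pairwise joint distribution is known.

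We set out the model in Section 2. In Section 3 we give our main result, a finite characterization of the joint sharp region. Each inequality attaches weights to alternatives and to sizes, and we determine exactly which weights are needed. The collection depends only on the number of alternatives and the possible sizes. With a single size it is BCMT's collection. We also give the smallest system of inequalities for each particular model, and we show when zero-one weights are enough.

In Section 4 we turn to computation. We determine the growth rate of the collection and the exact worst-case loss from coarse weights, and we give a simulation algorithm that avoids enumerating the inequalities. Section 5 reviews earlier work. Proofs are in the Appendix.

[^1]: Numbered references to BCMT are to the version of February 9, 2021 (arXiv:1907.02337).

# 2 A Random Utility Model with Choice Sets of Unrestricted Size

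The feasible set $\mathcal D$ has $n\ge2$ elements. An agent has observable attributes $\mathbf x$, unobservable attributes $\boldsymbol\nu$, and a nonempty choice set $C\subseteq\mathcal D$ of size $\ell=|C|$. Her choice $d$ maximizes $W(\mathbf x_c,\boldsymbol\nu;\boldsymbol\delta)$ over $c\in C$. The econometrician observes the distribution of $(d,\mathbf x)$. Write $p_c(\mathbf x)=\Pr(d=c|\mathbf x)$ and $p(K)=\sum_{c\in K}p_c$.

ASSUMPTION 2.1 (Preferences): *The function $W$ is measurable and known up to $\boldsymbol\delta$. The distribution of $\boldsymbol\nu$ given $\mathbf x$ is known up to $\boldsymbol\gamma$. Utility ties have probability zero.*

The agent's *ranking* is the bijection $r:\mathcal D\to\{1,\dots,n\}$ for which $r(c)$ is the number of alternatives no better than $c$. The best alternative thus has $r(c)=n$. The parameters $(\boldsymbol\delta,\boldsymbol\gamma)$ determine the distribution $\rho=(\rho_r)$ of the ranking given $\mathbf x$, and $P$ denotes probability under $\rho$. We say that $\rho$ has *full support* if all $n!$ rankings have positive probability, as in logit, probit, and mixed logit models. Let $D_q^*=\{c:r(c)\ge q\}$, the set of the $n-q+1$ best alternatives.

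ASSUMPTION 2.2 (Choice Set Size): *There is a known set $\mathcal S\subseteq\{1,\dots,n\}$, with $\kappa\equiv\min\mathcal S<n$, such that $\ell\in\mathcal S$ almost surely. For $q\in\mathcal S$, $\Pr(\ell=q|\mathbf x)=\pi_q(\mathbf x;\boldsymbol\eta)$.*

Assumption 2.2 need not restrict anything: one may take $\mathcal S=\{1,\dots,n\}$ and let $\boldsymbol\eta$ be the function $\pi(\cdot)$ itself. Any information about size, such as a minimum, a mean, or a survey distribution, enters as a restriction on $\boldsymbol\eta$. Both the size and the composition of $C$ may depend on $\boldsymbol\nu$ arbitrarily.

Let $\boldsymbol\theta=[\boldsymbol\eta;\boldsymbol\delta;\boldsymbol\gamma]\in\Theta$. The *sharp identification region* $\Theta_I$ consists of the values $\boldsymbol\theta$ for which some distribution of $C$ given $(\mathbf x,\boldsymbol\nu)$ generates both $\pi(\mathbf x;\boldsymbol\eta)$ and $p(\mathbf x)$, $\mathbf x$-a.s. At a fixed $\mathbf x$, we call $(p,\pi)$ *compatible* with $\rho$ if it can be generated in this way.

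# 3 Partial Identification of Preferences and Choice Set Size

## 3.1 The Sharp Identification Region

Alternative $c$ is the best element of some set of size $q$ if and only if $q\le r(c)$. For weights $u\in\mathbb R^{\mathcal D}$ on alternatives and $w\in\mathbb R^{\mathcal S}$ on sizes, define

$$H_r(u,w)=\max\{u_c-w_q:\ c\in\mathcal D,\ q\in\mathcal S,\ q\le r(c)\}.$$

Every agent satisfies $u_d-w_\ell\le H_r(u,w)$. Taking expectations given $\mathbf x$ yields

$$\sum_{c\in\mathcal D}u_c\,p_c\ \le\ \sum_{q\in\mathcal S}w_q\,\pi_q+\sum_r\rho_r\,H_r(u,w). \tag{3.1}$$

This is a conditional moment inequality that involves only the three marginal distributions. There is one for every $(u,w)$. The following definition selects those that are needed.

DEFINITION 3.1 (Rigid Tests): *A* test *is a pair $(u,w)\in[0,1]^{\mathcal D}\times[0,1]^{\mathcal S}$ such that:*

(I) *$\min u=0$, $\max u=1$, $\min w=0$, and $w$ is nonincreasing;*

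(II) *$|\{c:u_c>w_q\}|<q$ for every $q\in\mathcal S$.*

*A* tie *of the test is a relation $u_c-w_q=u_{c'}-w_{q'}\ge0$. Let $N(u,w)$ be the linear space of all $(u',w')$ that satisfy $u'_c-w'_q=u'_{c'}-w'_{q'}$ for every tie. The test is* rigid *if $N(u,w)$ contains only the pairs $(\lambda u+a,\lambda w+b)$ with $\lambda,a,b\in\mathbb R$, that is, if $\dim N(u,w)=3$. Let $\mathbb T$ be the collection of rigid tests.*

There are finitely many possible systems of ties, and each determines at most two rigid tests, so $\mathbb T$ is finite. It depends only on $n$ and $\mathcal S$, and membership is checked by computing the rank of a matrix.

THEOREM 3.1: *Let Assumptions 2.1 and 2.2 hold.*

(I) *The sharp identification region is*

$$\Theta_I=\{\boldsymbol\theta\in\Theta:\ \text{inequality (3.1) holds for all }(u,w)\in\mathbb T,\ \mathbf x\text{-a.s.}\}.$$

(II) *Suppose $\rho$ has full support. For each $(u,w)\in\mathbb T$ there are probability vectors $(p,\pi)$ that violate its inequality and no other in $\mathbb T$. Every finite system of linear inequalities in $(p,\pi)$ that characterizes compatibility contains all the inequalities in $\mathbb T$, up to positive scaling and the addition of constants to $u$ and $w$.*

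When $\mathcal S=\{\kappa\}$ we have $w=0$, and rigidity says that $u$ is the indicator of a set $K$. Condition (II) of Definition 3.1 then reads $|K|<\kappa$, and we recover BCMT's Theorem 3.1.

When some rankings have probability zero, further tests can be discarded. Link two alternatives if they belong to $D^*_\kappa$ together with positive probability, and let $K_1,\dots,K_k$ be the connected components of the resulting graph. Call a relation $u_c-w_q=u_{c'}-w_{q'}$ *realized* if $(c,q)$ and $(c',q')$ both attain the maximum defining $H_r(u,w)$ for a single $r$ with $\rho_r>0$. Let $N_\rho(u,w)$ be the solution space of the realized relations.

PROPOSITION 3.1: *For any $\rho$, compatibility of probability vectors $(p,\pi)$ is characterized by the equalities $p(K_j)=P(D^*_\kappa\subseteq K_j)$, $j=1,\dots,k$, together with the tests in $\mathbb T$ that have $\dim N_\rho(u,w)=k+2$. A smallest system results from deleting tests that, given the equalities, duplicate a retained test or a nonnegativity constraint. If $k=1$, there are none to delete.*

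## 3.2 Inequalities Indexed by Sets

BCMT's inequalities all bound the probability $p(K)$ of a set of alternatives. We next determine how far that form extends.

COROLLARY 3.1: *Let Assumption 2.1 hold.*

(I) *If it is known only that $\Pr(\ell<q|\mathbf x)\le\alpha$, where $2\le q\le n$, the sharp region for $(\boldsymbol\delta,\boldsymbol\gamma)$ is characterized by*

$$p(K)\le\alpha+P(D^*_q\cap K\neq\varnothing)\quad\text{for all }K\text{ with }|K|<q,\ \mathbf x\text{-a.s.} \tag{3.2}$$

(II) *If $\mathcal S$ contains at most one size above one, every test in $\mathbb T$ has zero-one weights.*

(III) *If $\mathcal S$ contains two sizes above one and $\rho$ has full support, there is a $\pi$ for which the set of compatible $p$ is not of the form $\{p:p(K)\le B_K\ \forall K\subseteq\mathcal D\}$ for any numbers $B_K$.*

Part (I) with $\alpha=0$ is again BCMT's theorem.[^2] With $q=n$, it shows that the sharp upper bound on the share of agents with full choice sets, at given preferences and with no other assumption, is

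$$\pi_n\le\sum_c\min\{p_c,\,P(r(c)=n)\}.$$

Independence of size and preferences implies instead that $\pi_n\le\min_c p_c/P(r(c)=n)$. The two bounds can be far apart. Suppose that one alternative is best for a share $\varepsilon$ of agents, that these agents overlook it, and that everyone else has a full choice set. Then $\pi_n=1-\varepsilon$, but independence forces the conclusion $\pi_n=0$.

[^2]: For $q=2$, BCMT (footnote 5) give the bound $\alpha+(1-\alpha)P(D^*_2\cap K\ne\varnothing)$. That bound applies when the probability of a singleton choice set is at most $\alpha$ given $\boldsymbol\nu$ as well as $\mathbf x$.

## 3.3 Illustration with Three Alternatives

Let $n=3$ and $\mathcal S=\{1,2,3\}$. A test has $w=(1,w_2,0)$, and $u$ is a permutation of $(1,u_2,0)$ with $0\le u_2\le w_2\le1$. Ties beyond those forced by the normalization occur only on the sides of this triangle and on the line $u_2+w_2=1$. The rigid tests are the three vertices and the point $(1/2,1/2)$. They give fifteen inequalities: for distinct alternatives $a$ and $b$,

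$$\begin{aligned}
p_a&\le\pi_1+P(r(a)\ge2),\\
p_a&\le\pi_1+\pi_2+P(r(a)=3),\\
p_a+p_b&\le\pi_1+\pi_2+P(r(a)=3\text{ or }r(b)=3),\\
2p_a+p_b&\le2\pi_1+\pi_2+2P(r(a)=3)+P(r(a)=2\text{ or }r(b)=3).
\end{aligned}$$

The last line is stronger than the sum of the first and third, which counts the ranking $b\succ a\succ c$ twice.

To see its force, let half the agents rank $b\succ a\succ c$ and half rank $c\succ b\succ a$. Suppose $p_a=p_b=1/2$ and $\pi_1=0$. The first three lines allow $\pi_3=1/2$, while the last requires $\pi_3=0$. Indeed, only the first type can choose $a$, so all of that type must do so. The second type must then choose $b$, and nobody obtains her best alternative.

# 4 Computational Tractability

## 4.1 Number of Inequalities

By Theorem 3.1(II), $|\mathbb T|$ is the exact number of linear inequalities needed under full support.

THEOREM 4.1: *Let $\mathcal S=\{1,\dots,n\}$. Then $|\mathbb T|=n^{(5+o(1))n}$ as $n\to\infty$. Moreover, $\mathbb T$ contains a test in which two nonzero entries of $u$ have ratio $2^{n-2}$.*

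Enumeration is therefore practical only for small $n$. We consider two alternatives.

## 4.2 Coarse Weights

Fix $\rho$ and $\pi$. Let $\Lambda$ be the total variation distance from $p$ to the nearest $p'$ such that $(p',\pi)$ is compatible with $\rho$. It is the smallest share of observed choices that must be changed to fit the model, and $\boldsymbol\theta\in\Theta_I$ if and only if $\Lambda=0$, $\mathbf x$-a.s. With $t^+=\max\{t,0\}$, put

$$V(u,w)=u\cdot p-w\cdot\pi-\sum_r\rho_rH_r(u,w)^+.$$

Lemma A.2 shows that

$$\Lambda=\max\{V(u,w):u\in[0,1]^{\mathcal D},\ w\in[0,1]^{\mathcal S}\}. \tag{4.1}$$

Say that $(\rho,p,\pi)$ *passes at level $M$* if $V(u,w)\le0$ whenever all entries of $u$ and $w$ lie in $\{0,1/M,\dots,1\}$.

THEOREM 4.2: *Let $M\ge1$ be an integer.*

(I) *For every $n$, $\mathcal S$, and $\rho$, passing at level $M$ implies $\Lambda\le1/(2M+1)$.*

(II) *No smaller constant is valid for all $n$. This remains so when $\boldsymbol\nu$ is a scalar and the alternatives are vertically differentiated.*

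Passing at level one implies $p(K)\le\Pr(\ell<q)+P(D^*_q\cap K\ne\varnothing)$ for all $K$ and $q=1,\dots,n+1$. The minimum of the right-hand side over $q$ is the largest probability of the event $\{\ell\le\max_{c\in K}r(c)\}$ given the two marginals (Makarov 1981; Rüschendorf 1982). It is therefore the sharp upper bound on $p(K)$. So the data can satisfy every valid bound on every $p(K)$ although nearly a third of the choices cannot be explained. This happens even in the vertical model, where BCMT need only $2(\kappa-1)$ inequalities under their minimum size assumption.

## 4.3 Implementation

Problem (4.1) is a concave program in at most $2n$ variables, so projected stochastic gradient ascent applies. Draw independent rankings $r_1,\dots,r_J$ from $\rho$, and let $V_j(u,w)=u\cdot p-w\cdot\pi-H_{r_j}(u,w)^+$. Start at the center $z_1$ of the cube in (4.1). At step $j$, find a pair $(c,q)$ attaining $H_{r_j}(z_j)$ and set

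$$g_j=\begin{cases}(p-e_c,\ e_q-\pi)&\text{if }H_{r_j}(z_j)>0,\\ (p,\,-\pi)&\text{otherwise,}\end{cases}$$

where $e_c$ and $e_q$ are unit vectors. Obtain $z_{j+1}$ by clipping each coordinate of $z_j+\sqrt{n/(8J)}\,g_j$ to $[0,1]$. Report $\hat\Lambda=J^{-1}\sum_jV_j(z_j)$.

PROPOSITION 4.1: *Given the ranking, each step takes $O(n)$ operations. With probability at least $1-\alpha$,*

$$|\hat\Lambda-\Lambda|\le\sqrt{2n/J}+\sqrt{\ln(2/\alpha)/(2J)}.$$

The bound does not involve $\kappa$ or the dimension of $\boldsymbol\nu$. It applies in particular to BCMT's model.

# 5 Discussion

One approach to unobserved choice sets seeks point identification from additional structure. Examples are restrictions on how choice sets form (Abaluck and Adams-Prassl 2021), repeated choices (Aguiar and Kashaev 2025), and separate instruments for preferences and choice sets (Agarwal and Somaini 2026). Wang (2026) allows arbitrary dependence between menus and preferences, but observes the menus. BCMT is the closest work, and our model is theirs with two assumptions removed.

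A second literature reduces the number of Artstein inequalities. Galichon and Henry (2011) introduce core determining classes, and Luo and Wang (2017) and Luo, Ponomarev, and Wang (2025) characterize the smallest one. Their results already give the smallest system for BCMT's Theorem 3.1, which is the case $\mathcal S=\{\kappa\}$ of Proposition 3.1. By Corollary 3.1(III), no class of sets can in general characterize the compatible choice probabilities in our model.

A third literature characterizes sharp regions in general incomplete models through support functions or optimal transport (Ekeland, Galichon, and Henry 2010; Beresteanu, Molchanov, and Molinari 2011; Costa and Gunsilius 2026). That the continuum of all inequalities (3.1) is sharp, and the duality (4.1), are instances of these methods and are not new in kind. Mbakop (2023) uses polyhedral computation to obtain finite systems in other discrete choice models. Proposition 4.1 is a direct application of the regret bound of Zinkevich (2003).

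Finally, Theorem 4.2 builds on the theory of hypergraph covers. For $M=1$, part (I) is a weighted form of the theorem of Lovász (1975) that the covering number of a tripartite hypergraph is at most $3/2$ times its fractional covering number. Aharoni, Holzman, and Krivelevich (1996) showed that this ratio is best possible. We extend Lovász's rounding argument and their construction to every $M$, and we realize the extremal example in a choice model.

Our contribution is the explicit and irredundant description of the joint region, together with its size and the exact cost of coarsening it. Two limits should be noted. We treat information about the size of choice sets, not about their composition. We also do not revisit BCMT's data. Their finding that more than three quarters of households need limited choice sets is obtained under independence, and Theorem 3.1 makes it possible to assess that finding without it.

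# Appendix

## A.1 The Compatible Set

Call a triple $(r,c,q)$ *admissible* if $q\in\mathcal S$ and $q\le r(c)$. Let $\mathcal Z$ be the set of marginals $(\rho,p,\pi)$ of probability measures on admissible triples. It is a polytope, and its section at $\rho$ is the Minkowski sum

$$\mathcal P(\rho)=\sum_r\rho_r\operatorname{conv}\{(e_c,e_q):(r,c,q)\text{ admissible}\}.$$

LEMMA A.1: *The compatible pairs are those in $\mathcal P(\rho)$, and $\boldsymbol\theta\in\Theta_I$ if and only if $(p,\pi)\in\mathcal P(\rho)$, $\mathbf x$-a.s.*

*Proof.* The chosen alternative is weakly better than all $\ell$ elements of $C$, so $(r,d,\ell)$ is admissible. This proves necessity.

Conversely, triangulate $\mathcal Z$, choose for each vertex a measure with those marginals, and interpolate linearly. This assigns to each point of $\mathcal Z$, measurably, a measure $\mu$ on admissible triples with those marginals. Given $(\mathbf x,\boldsymbol\nu)$, and hence $r$, draw $(c,q)$ from $\mu(\cdot|r)$. Let $C$ consist of $c$ and the $q-1$ worst alternatives. Since $r(c)\ge q$, this set has size $q$ and best element $c$. It therefore generates $p$ and $\pi$. □

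We use two standard facts about polytopes (see Ziegler 1995). First, the face of a Minkowski sum that maximizes a linear function is the sum of the maximizing faces of the summands. Second, a polytope is described by its affine hull and one inequality per facet, and every finite linear description contains an inequality defining each facet.

By the first fact, the right side of (3.1) minus $w\cdot\pi$ is the maximum of $u\cdot p-w\cdot\pi$ over $\mathcal P(\rho)$. Let $F(u,w)$ be the face on which it is attained. The directions of this face are spanned by the vectors $(e_c-e_{c'},e_q-e_{q'})$ from realized relations, so

$$\dim F(u,w)=n+|\mathcal S|-\dim N_\rho(u,w). \tag{A.1}$$

Take $(u,w)=(0,0)$, for which the face is $\mathcal P(\rho)$. The best alternative is admissible with every size, and every element of $D^*_\kappa$ is admissible with size $\kappa$. Hence $N_\rho(0,0)$ consists of the pairs with $w'$ constant and $u'$ constant on each $K_j$, and it has dimension $k+1$. It follows that the affine hull of $\mathcal P(\rho)$ is given by $\sum_q\pi_q=1$ and the equalities in Proposition 3.1, and that

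$$F(u,w)\text{ is a facet}\iff\dim N_\rho(u,w)=k+2. \tag{A.2}$$

## A.2 Proofs of Theorem 3.1 and Proposition 3.1

In Steps 1–4, $\rho$ has full support. Since $\kappa<n$, we then have $k=1$. A pair $(c,q)$ is a *maximizer* for $r$ if $(r,c,q)$ is admissible and $u_c-w_q=H_r(u,w)$.

*Step 1: Every facet is defined by a nonnegativity constraint or a rigid test.* Let $F(u,w)$ be a facet that lies in none of the hyperplanes $p_c=0$ and $\pi_q=0$. Then every alternative and every size appears in a maximizer for some ranking.

If $q<q'$ and $(c,q')$ is a maximizer for $r$, then $(r,c,q)$ is admissible, so $w_q\ge w_{q'}$. Thus $w$ is nonincreasing. Add constants so that $\min u=\min w=0$. Pairing the best alternative with the largest size shows that $H_r\ge0$ for every $r$.

An alternative with $u_c=0$ appears in a maximizer for some ranking $r_0$, so $H_{r_0}=0$. Therefore $u_c>w_q$ implies $r_0(c)<q$. This gives condition (II) of Definition 3.1.

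Size $\kappa$ appears in a maximizer, so $\max u\ge w_\kappa=\max w$. Because the face is proper, $(u,w)\ne(0,0)$, and hence $\max u>0$. Rescaling gives a test. Every realized relation is a tie, because $H_r\ge0$. So $N(u,w)\subseteq N_\rho(u,w)$, and (A.2) shows that the test is rigid.

*Step 2: For any test, every tie with $u_c\ne u_{c'}$ is realized.* Call such a tie a *cross tie*, and let $t=u_c-w_q=u_{c'}-w_{q'}\ge0$. Note that $q\ne q'$.

List the alternatives in decreasing order of $u$, with $c$ and $c'$ each first among those of equal weight. Let $r_0(a)$ be the position of $a$ in the list. By condition (II), the alternatives with $u_a>w_j$ occupy positions below $j$, for each $j\in\mathcal S$. Hence $H_{r_0}\le0$. Since $u_c\ge w_q$,

$$r_0(c)=1+|\{a:u_a>u_c\}|\le1+|\{a:u_a>w_q\}|\le q,$$

and likewise $r_0(c')\le q'$.

Define $r$ by $r(c)=q$ and $r(c')=q'$, and fill the remaining positions with the other alternatives in the order $r_0$. For every $j$, the number of remaining positions in $\{1,\dots,j\}$ is at least the number of other alternatives with $r_0(a)\le j$. Hence $r(a)\le r_0(a)$ for each of them, and their admissible pairs have value at most $0$. Because $w$ is nonincreasing, the admissible pairs containing $c$ or $c'$ have value at most $t$. So $(c,q)$ and $(c',q')$ are both maximizers for $r$.

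*Step 3: Every rigid test defines a facet.* By (A.2), it suffices to show that any $(u',w')\in N_\rho(u,w)$ lies in $N(u,w)$.

Suppose first that $w\ne0$, so that neither $u$ nor $w$ is constant. A tie that is not a cross tie has $u_c=u_{c'}$ and $w_q=w_{q'}$. If some value $v$ of $u$ appeared in no cross tie, then $(\mathbf 1\{u=v\},0)$ would lie in $N(u,w)$, contradicting rigidity. In the same way, every value of $w$ appears in a cross tie.

Now let $u_a=u_c$. Take a cross tie containing $c$ and replace $c$ by $a$. Both ties are realized by Step 2, and subtracting them gives $u'_a=u'_c$. Similarly, $w_j=w_q$ implies $w'_j=w'_q$. Thus $(u',w')$ satisfies every tie.

Suppose next that $w=0$. Then $(f(u),0)\in N(u,w)$ for every function $f$ applied coordinatewise. Rigidity forces $u=\mathbf 1_K$, with $1\le|K|<\kappa$. Consider three kinds of rankings:

- One with an element of $K$ on top shows that $w'$ is constant.
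- One with two given elements of $K$ on top shows that $u'$ is constant on $K$, because $\kappa\le n-1$.
- One with $K$ at the bottom and two given elements of $\mathcal D\setminus K$ on top has $H_r=0$, and shows that $u'$ is constant off $K$.

Again $(u',w')\in N(u,w)$.

*Step 4: Part (II).* Since $k=1$, two weight pairs define the same facet only if they agree up to positive scaling and constants. By their normalization, distinct tests therefore define distinct facets. No test is equivalent to $\pi_q\ge0$, which has constant $u$. None is equivalent to $p_c\ge0$ either: that constraint normalizes to $(\mathbf 1_{\mathcal D\setminus\{c\}},0)$, which violates condition (II) because $n-1\ge\kappa$.

At a relative interior point of the facet of a rigid test, all other inequalities in $\mathbb T$ and all nonnegativity constraints are therefore strict. A small outward move violates that test alone. The remaining claim is the second fact in Section A.1.

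*Step 5: Part (I).* All inequalities (3.1) are valid on $\mathcal P(\rho)$. By Step 1, those in $\mathbb T$ characterize $\mathcal P(\rho)$ among probability vectors when $\rho$ has full support.

Now let $\rho$ be arbitrary, and let $(p,\pi)$ satisfy the inequalities in $\mathbb T$. Choose $(\rho^0,p^0,\pi^0)\in\mathcal Z$ with $\rho^0$ uniform. Inequality (3.1) is linear in $(\rho,p,\pi)$. So for $\varepsilon\in(0,1)$, the point $(1-\varepsilon)(\rho,p,\pi)+\varepsilon(\rho^0,p^0,\pi^0)$ satisfies the inequalities in $\mathbb T$. Its ranking distribution has full support, so it lies in $\mathcal Z$. Since $\mathcal Z$ is closed, $(\rho,p,\pi)\in\mathcal Z$. Lemma A.1 completes the proof. □

*Proof of Proposition 3.1.* By Step 5, the tests in $\mathbb T$ and the nonnegativity constraints describe $\mathcal P(\rho)$. Hence each facet is defined by one of them, and (A.2) identifies the tests that define facets. The affine hull and one inequality per facet are necessary and sufficient. If $k=1$, the first paragraph of Step 4 shows that there are no duplicates. □

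## A.3 Proof of Corollary 3.1

(II) If $|\mathcal S|=1$, then $w=0$, and Step 3 gives $u=\mathbf 1_K$. If $\mathcal S=\{1,q\}$, condition (II) of Definition 3.1 forces $(w_1,w_q)=(1,0)$. A value of $u$ strictly between $0$ and $1$ would appear in no cross tie. So Step 3 gives $u=\mathbf 1_K$, and condition (II) gives $|K|<q$.

(I) Lowering the size in an admissible triple keeps it admissible. Hence $p$ is compatible with some $\pi$ satisfying the restriction if and only if it is compatible with $(\pi_1,\pi_q)=(\alpha,1-\alpha)$ on $\mathcal S=\{1,q\}$. For $u=\mathbf 1_K$ and $w=(1,0)$, inequality (3.1) is (3.2). These inequalities are valid, and by the preceding paragraph they include all of $\mathbb T$.

(III) Let $q<q'$ be the two smallest sizes above one. Take $u=(1,\tfrac12,0,\dots,0)$, $w_q=\tfrac12$, and $w_j=0$ for $j\ge q'$, with $w_1=1$ if $1\in\mathcal S$. This is a test. Its ties at level zero and the tie $1-\tfrac12=\tfrac12-0$ make it rigid.

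Let $(p^0,\pi^0)$ be a relative interior point of its facet. Near $p^0$, the vectors $p$ compatible with $\pi^0$ are exactly those with $u\cdot p\le u\cdot p^0$. Any finite linear description of this set must include that inequality. Since $u$ takes three values, it is not a bound on any $p(K)$. □

## A.4 Proof of Theorem 4.1

*Upper bound.* Suppose $w$ takes $i$ distinct values. There are at most $2^n$ ways to divide $\{1,\dots,n\}$ into the intervals on which $w$ is constant. Fix one, and list the distinct values in any of $i!$ orders as $v\in\mathbb R^i$.

By rigidity, the ties of $(u,v)$ include $j=n+i-3$ equations whose solution space has dimension three. This space contains at most two points with $\min u=0$, $\max u=1$, and $\min v=0$. The equations are chosen from at most $n^4$ possibilities. Using $n^j/j!\le e^n$ and $n^i/i!\le e^n$,

$$|\mathbb T|\le\sum_{i=1}^n\frac{2^{n+1}}{i!}\binom{n^4}{n+i-3}\le\sum_{i=1}^n2^{n+1}e^{2n}n^{3n+2i}\le2n(2e^2)^nn^{5n}.$$

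*Lower bound.* We use integer weights, which are then divided by their maximum. Let $B$ be a finite set of nonnegative integers containing $0$ and $1$, in which every element above $1$ is a sum of two smaller elements. Suppose $u$ and $w$ each take every value in $B$.

Let $(u',w')\in N(u,w)$, and subtract constants so that $u'$ and $w'$ each vanish at a coordinate of weight zero. The ties at level zero show that $u'_c=w'_q=\phi(\beta)$ whenever $u_c=w_q=\beta\in B$, for some function $\phi$. The ties $(\beta+\beta')-\beta'=\beta-0$ then give $\phi(\beta)=\lambda\beta$ by induction. Taking $B=\{0,1,2,4,\dots,2^{n-2}\}$ proves the last claim of the theorem.

Further weights $t=\beta_1-\beta_2+\beta_3$, with $\beta_1,\beta_2,\beta_3\in B$, can be added without losing rigidity:

- An entry $t$ of $u$ with $\beta_1\ge\beta_2$ is determined by the tie $t-\beta_3=\beta_1-\beta_2$.
- An entry $t$ of $w$ with $\beta_2\ge\beta_3$ is determined by the tie $\beta_1-t=\beta_2-\beta_3$.

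Let $b=\lfloor n/\ln n\rfloor$ and

$$B=\{0,1,\dots,b-1\}\cup\{b,2b,\dots,(b-1)b\}\cup\{b^2,2b^2,\dots,2b^3\},$$

so that $|B|=4b-1$. Consider $t=i_1b^2-i_2b+i_3$ with $0\le i_3<b$. The ranges $1\le i_1\le b$ and $0\le i_2<b$ give every integer in $I_u=[b,\,b^3+b-1]$ as a permitted entry of $u$. The ranges $b+2\le i_1\le2b$ and $1\le i_2\le b$ give every integer in $I_w=[b^3+b^2,\,2b^3-1]$ as a permitted entry of $w$.

Assign the values in $B$ to a fixed set of alternatives, and give the other $g=n-4b+1$ alternatives arbitrary weights in $I_u$. Let $w$ list, in nonincreasing order, $B$ together with any multiset of $g$ elements of $I_w$. Every element of $I_u$ is below every element of $I_w$. So the $q$th largest entry of $u$ is at most $w_q$, which is condition (II). This yields at least

$$b^{3g}(b^3-b^2)^g/g!=n^{(5-o(1))n}$$

distinct rigid tests. □

## A.5 Proof of Theorem 4.2

LEMMA A.2: *The largest total mass of a nonnegative measure on admissible triples with marginals at most $(\rho,p,\pi)$ is $1-\Lambda$, and equation (4.1) holds.*

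*Proof.* Let $\mu$ be such a measure with the largest mass $m^*$. Couple the unused parts of $\rho$ and $\pi$ in any way, and let those agents choose their best alternative. This gives a compatible $p'$. Both $p$ and $p'$ dominate the choice marginal of $\mu$, so $\Lambda\le1-m^*$.

Conversely, take a measure that generates a compatible $p'$, and multiply its mass at alternative $c$ by $\min\{1,p_c/p'_c\}$. The result has marginals at most $(\rho,p,\pi)$ and mass $\sum_c\min\{p_c,p'_c\}$. Hence $m^*\ge1-\Lambda$.

By linear programming duality, $m^*$ is the minimum of $\rho\cdot y+p\cdot z+\pi\cdot w$ over $y,z,w\ge0$ with $y_r+z_c+w_q\ge1$ on admissible triples. We may take $z,w\le1$. With $u=1-z$, the best choice of $y_r$ is $H_r(u,w)^+$, which gives (4.1). □

*Part (I).* Fix $(u,w)$ in the cube, and put $y_r=H_r(u,w)^+$ and $h=2/(2M+1)$. Let $\xi$ be uniform on $[0,h)$, and let $\zeta=\xi+h/2$ modulo $h$. Then $\zeta$ is uniform on $[0,h)$, and $\xi+\zeta$ is uniform on $[h/2,3h/2)$. Define

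$$Q(t,s)=|\{j\in\{0,\dots,M-1\}:s+jh<t\}|=\min\{M,\lceil(t-s)/h\rceil^+\},$$

and set $\hat u_c=Q(u_c,\xi+\zeta)$, $\hat w_q=Q(w_q,\xi)$, and $\hat y_r=Q(y_r,\zeta)$.

On admissible triples, $u_c\le w_q+y_r$. The map $t\mapsto\min\{M,\lceil t\rceil^+\}$ is nondecreasing and subadditive, so $\hat u_c\le\hat w_q+\hat y_r$ there as well. Passing at level $M$ therefore gives

$$\hat u\cdot p-\hat w\cdot\pi-\hat y\cdot\rho\le M\,V(\hat u/M,\hat w/M)\le0.$$

If $s$ is uniform on $[s_0,s_0+h)$, then $h\,\mathrm EQ(t,s)$ is the length of $[s_0,s_0+Mh)\cap(-\infty,t)$. Since $h/2+Mh=1$, we obtain

$$h\,\mathrm E\hat u_c\ge u_c-h/2,\qquad h\,\mathrm E\hat w_q\le w_q,\qquad h\,\mathrm E\hat y_r\le y_r.$$

Taking expectations yields $V(u,w)\le h/2=1/(2M+1)$. Now apply (4.1).

*Part (II).* Let $L\ge4$ be even, and put $T=(2M+1)L/2-2$ and $m=2M/(2M+1)$. Let $X_1,X_2,X_3$ take values in $\{0,\dots,T\}$, with

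$$\Pr(X_j\ge t)=m(1-t/L_j)^+\quad\text{for integers }t\ge1,\qquad L_1=L_2=ML,\quad L_3=L.$$

Then $\mathrm EX_j=m(L_j-1)/2$, so $\sum_j\mathrm EX_j=m(T+\tfrac12)$.

Take $\mathcal D=\{-2T,\dots,2T\}$, so that $n=4T+1$, and $\mathcal S=\{1,\dots,n\}$. Utility is $-(c-\nu)^2$, where $\nu=X_1-\epsilon$ and $\epsilon$ is independent of $X_1$ and uniform on $(0,1/2)$. This is a vertical model. Let $\pi$ be the distribution of $n-2(T+X_2)$, and $p$ that of $2T-X_3$.

An agent with $X_1=x_1$ has a ranking $r_{x_1}$ that begins $x_1,\,x_1-1,\,x_1+1,\,x_1-2,\dots$. Thus $r_{x_1}(x_1+i)=n-2i$ for $0\le i\le2T-x_1$. It follows that, for $x_1,x_2,x_3\in\{0,\dots,T\}$,

$$\big(r_{x_1},\ 2T-x_3,\ n-2(T+x_2)\big)\text{ is admissible}\iff x_1+x_2+x_3\ge T. \tag{A.3}$$

Integrating $x_1+x_2+x_3$ against the measure in Lemma A.2 gives $T(1-\Lambda)\le m(T+\tfrac12)$. Hence

$$\Lambda\ge\frac1{2M+1}-\frac1{2T}.$$

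Since $L$ can be arbitrarily large, it remains to show that the model passes at level $M$.

Take $(u,w)$ on the grid, and define nonnegative integer functions on $\{0,\dots,T\}$ by

$$f_1(x)=MH_{r_x}(u,w)^+,\qquad f_2(x)=Mw_{n-2(T+x)},\qquad f_3(x)=M(1-u_{2T-x}).$$

By (A.3), $\sum_jf_j(x_j)\ge M$ whenever $\sum_jx_j\ge T$. The inequality $V(u,w)\le0$ is equivalent to $\sum_j\mathrm Ef_j(X_j)\ge M$.

Replacing $f_j(x)$ by $\min_{x'\ge x}f_j(x')$ preserves the constraint and does not raise the expectations. So we may assume that each $f_j$ is nondecreasing. Put $g_j=f_j-f_j(0)$ and $M'=M-\sum_jf_j(0)$. We must show that $\sum_j\mathrm Eg_j(X_j)\ge M'$, and we may assume $1\le M'\le M$.

For $i\ge1$, let $t_j(i)$ be the least $x$ with $g_j(x)\ge i$, or $T+1$ if there is none. Then $t_j(i)\ge1$ and $g_j(t_j(i)-1)\le i-1$. For $i=1,\dots,M'$, evaluate $g_1,g_2,g_3$ at $t_1(i)-1$, $t_2(M'+1-i)-1$, and $t_3(1)-1$. The values sum to at most $M'-1$, so the arguments sum to less than $T$. That is,

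$$t_1(i)+t_2(M'+1-i)+t_3(1)\le T+2.$$

Using $\mathrm Eg_j(X_j)=\sum_{i\ge1}\Pr(X_j\ge t_j(i))$ and $M'\le M$,

$$\begin{aligned}
\sum_j\mathrm Eg_j(X_j)&\ge\sum_{i=1}^{M'}\Big[\Pr(X_1\ge t_1(i))+\Pr(X_2\ge t_2(M'+1-i))+\tfrac1M\Pr(X_3\ge t_3(1))\Big]\\
&\ge M'm\Big[2+\frac1M-\frac{T+2}{ML}\Big]=M'm\,\frac{2M+1}{2M}=M'.\qquad\square
\end{aligned}$$

## A.6 Proof of Proposition 4.1

A pair attaining $H_r$ is found in one pass through the ranks, keeping a running minimum of $w$. The vector $g_j$ is a supergradient of the concave function $V_j$ at $z_j$, and $\|g_j\|^2\le4$.

Let $z^*$ solve (4.1), and put $\tau=\sqrt{n/(8J)}$. Clipping does not increase the distance to $z^*$, so

$$\|z_{j+1}-z^*\|^2\le\|z_j-z^*\|^2-2\tau\,[V_j(z^*)-V_j(z_j)]+4\tau^2.$$

Summing over $j$ and using $\|z_1-z^*\|^2\le n/2$ gives $\hat\Lambda\ge J^{-1}\sum_jV_j(z^*)-\sqrt{2n/J}$.

Each $H_r^+$ takes values in $[0,1]$ on the cube. Put $\varepsilon=\sqrt{\ln(2/\alpha)/(2J)}$. By Hoeffding's inequality, $J^{-1}\sum_jV_j(z^*)\ge\Lambda-\varepsilon$ with probability at least $1-\alpha/2$. Because $z_j$ depends only on earlier draws, the Azuma–Hoeffding inequality gives $\hat\Lambda\le J^{-1}\sum_jV(z_j)+\varepsilon\le\Lambda+\varepsilon$ with probability at least $1-\alpha/2$. □
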